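\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\head}[1]{\par\addvspace{12pt}\refstepcounter{equation}%
\noindent{\bf (\theequation) #1.}\ }
\newenvironment{stmt}[1]{\head{#1}\itshape}{\par\addvspace{12pt}}
\newcommand{\pf}{\noindent{\em Proof}.\ }
\newcommand{\fp}{\hfill$\Box$\par\addvspace{8pt}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pj}{\mathbb P}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\LARGE\bf Perfect functions on the moduli space\\[4pt]
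of flat connections in every rank}

\bigskip\bigskip

\noindent
Fix a closed oriented surface of genus $g \geq 1$, a finite set of
punctures on it, and a conjugacy class in $\SU(n)$ for each puncture.
Let $M$ be the moduli space of flat $\SU(n)$ connections with
holonomies in these classes, and write $A_i, B_i$ for the holonomies
around the two standard loops on the $i$th handle.  The eigenvalues of
any $A \in \SU(n)$ are $e^{2\pi i \alpha_1}, \dots, e^{2\pi i\alpha_n}$
for unique real numbers with
$$\alpha_1 \geq \cdots \geq \alpha_n \geq \alpha_1 - 1, \qquad
\alpha_1 + \cdots + \alpha_n = 0.$$
Put $\ell(A) = -n\alpha_n$.  We shall prove that every real linear
combination of $\ell(A_1), \dots, \ell(A_g)$ is {\em perfect}: the
cohomology of $M$ surjects onto that of each sublevel set, so that
equality holds in the Morse inequalities.  No condition is placed on
the rank, the genus or the conjugacy classes, as long as equivariant
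cohomology is used when there are reducible connections.

For $n=2$ one has $\frac12 \tr A = \cos \pi\ell(A)$.  Jeffrey and
Weitsman \cite{jw} found that $\tr A_g$ is a perfect Bott-Morse function
on the moduli space of rank 2 and odd degree, by comparison with the
known Betti numbers.  Thaddeus \cite{t} proved this directly, allowing
any punctures for which there are no reducibles.  Saveliev and Wang
\cite{sw} later adapted his method to a real moduli space in genus 2.
The perfection in Thaddeus's theorem is the case of ours with $n=2$, a
single handle in the sum, and no reducibles.

Thaddeus asked what happens for other groups, with a smooth class
function in place of the trace.  We know of no earlier answer in higher
rank.  For $\SU(n)$ the answer has two parts.  Perfection persists for
all $n$, by the theorem above.  The Bott-Morse property does not: the
function $\ell$ is continuous but not everywhere smooth, and we show
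that for $n \geq 3$ and $g \geq 2$ no nonconstant smooth class function
of $A_g$ is a perfect Bott-Morse function.

The argument of \cite{t} rests on the perfection of moment maps and on
a parity argument.  We keep the first ingredient.  Instead of the second
we pinch a handle and compare it with the Grassmannians of $v$-planes in
$\C^{2n}$, for all $v$ from $0$ to $2n$ at once.  For $v=n$ this is the
passage to the generalized parabolic bundles of Bhosle \cite{bh}, whose
symplectic description is due to Bhosle, Biswas and Hurtubise
\cite{bbh}.  The comparison uses a sheaf modelled on the nearby cycles
of a nodal degeneration.  The cohomology of such degenerations has been
studied in rank 2 by Basu, Dan and Kaur \cite{bdk} and by Das
\cite{das}.  No moduli of holomorphic bundles are used here, however,
and no formula for the Betti numbers of $M$ is assumed.

Section \ref{bkg} states the main theorem, a resulting formula for
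Poincar\'e series, and the facts we quote from symplectic geometry.
Section \ref{grass} treats surfaces in which handles have been replaced
by Grassmannians.  Section \ref{sheaf} makes the comparison for one
handle, and \S\ref{proof} deduces the main theorem.  The obstruction to
Bott-Morse functions is in \S\ref{final}.

Cohomology means sheaf cohomology, with coefficients in $\Q$ when no
sheaf is named.  We write $G = \SU(n)$, $\omega = e^{2\pi i/n}$ and
$e(H) = \exp(2\pi i H)$.  Ordinary and equivariant Poincar\'e series are
denoted $P_t$ and $P_t^G$.

\section{The moduli space of flat $\SU(n)$ connections}
\label{bkg}

Let $\Gamma_j \subset G$ be the chosen conjugacy classes; there may be
none.  Then $M = R/G$, where $G$ acts by conjugation on
$$R = \Bigl\{ (A_i,B_i,C_j) \in G^{2g} \times \prod_j \Gamma_j \ \Big|\
\prod_i [A_i,B_i] \prod_j C_j = I \Bigr\}.$$

\head{Perfect functions}
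Let $f$ be a bounded, invariant, lower semicontinuous function on a
compact $G$-space $Y$, and let $Y_s = \{ f \leq s \}$.  Call $f$ {\em
equivariantly perfect} if $H^*_G(Y) \to H^*_G(Y_s)$ is onto for all $s
\in \R$.  If $s_0 < \cdots < s_m$ with $Y_{s_0} = \emptyset$ and
$Y_{s_m} = Y$, the long exact sequences give the Morse inequality
$$P_t^G(Y) \leq \sum_j P_t^G(Y_{s_j}, Y_{s_{j-1}}).$$
When the coefficients are finite, equality holds if and only if
$H^*_G(Y)$ surjects onto each $H^*_G(Y_{s_j})$.

We shall use two standard properties of a closed invariant subset $Y'
\subset Y$.  Every class on $Y'$ extends to an invariant neighborhood,
and $H_G^*(Y,Y')$ depends only on the $G$-space $Y \setminus Y'$.

\begin{stmt}{Main Theorem}\label{main}%
For all $n \geq 2$ and $g \geq 1$, all conjugacy classes $\Gamma_j$, and
all $c_1, \dots, c_g \in \R$, the function $f = \sum_i c_i\, \ell(A_i)$
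is equivariantly perfect on $R$.  In particular, if there are no
reducibles, then $H^*(M) \to H^*(M_s)$ is onto for every $s$.
\end{stmt}

The second assertion follows from the first because the stabilizers are
then finite.  Where $e^{2\pi i\alpha_n}$ is a simple eigenvalue of
$A_i$, the function $\ell(A_i)$ is smooth and generates one of Goldman's
periodic twist flows \cite{gold}.  As in rank 2, the difficulty is that
this flow is not defined everywhere.

\head{Grassmannian handles}
Let $\Gr_v$ be the Grassmannian of $v$-planes $V \subset \C^n \oplus
\C^n$.  Identify $V$ with the orthogonal projection $\Pi$ onto it,
written in $n \times n$ blocks $\Pi_{ab}$.  The group $G$ acts by
conjugating each block.  Define
$$\Phi(\Pi) = e(\Pi_{11})\, e(\Pi_{22}), \qquad \mu(\Pi) = \tr \Pi_{11}.$$
Since $\tr \Pi = v$, the map $\Phi$ takes values in $G$.

Let $R^v$ be defined like $R$, but with $\Pi \in \Gr_v$ in place of
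$(A_g,B_g)$ and $\Phi(\Pi)$ in place of $[A_g,B_g]$.  The proof of the
theorem will also give the Betti numbers of the sublevel sets in terms
of these spaces.

\begin{stmt}{Corollary}\label{cor}%
Let $R_s = \{ \ell(A_g) \leq s \} \subset R$ and $R^v_s = \{ \mu \leq s \}
\subset R^v$.  Then for every $s$,
$$(1+t)\bigl( P^G_t(R_s) + t\, P^G_t(R_{s-1}) \bigr) =
\sum_{v=0}^{2n} t^{(v-n)^2} P^G_t(R^v_s).$$
In particular, $(1+t)^2 P_t^G(R) = \sum_v t^{(v-n)^2} P_t^G(R^v)$.
\end{stmt}

Three known results will be needed.  The first collects facts from
\cite[\S\S3--6]{amm}, where quasi-Hamiltonian spaces are defined.

\begin{stmt}{Theorem (Alekseev-Malkin-Meinrenken)}\label{amm}%
{\rm (a)} A conjugacy class with its inclusion, and $G^2$ with the
commutator map, are quasi-Hamiltonian $G$-spaces.

{\rm (b)} Suppose that a Hamiltonian space for a compact group has moment
map $\psi$, and that $\exp$ is nonsingular on the image of $\psi$.  After
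adding a 2-form pulled back by $\psi$, it is quasi-Hamiltonian with
moment map $\exp\psi$.

{\rm (c)} A quasi-Hamiltonian $G\times G$-space with moment map
$(\Phi_1,\Phi_2)$ becomes, after adding a 2-form pulled back by this map,
a quasi-Hamiltonian $G$-space for the diagonal action, with moment map
$\Phi_1\Phi_2$.

{\rm (d)} If $(Y,\Phi)$ is a quasi-Hamiltonian $G$-space and every
stabilizer on $\Phi^{-1}(I)$ is the center, then $I$ is a regular value,
and the 2-form descends to a symplectic form on $\Phi^{-1}(I)/G$.
\end{stmt}

The axioms are also unaffected when the moment map is multiplied by a
central element.

For any $G$-space $Y$ with an equivariant map $\Phi: Y \to G$, put $R(Y)
= \Phi^{-1}(I)$.  Let $X(Y)$ be the homotopy fiber, consisting of points
$y \in Y$ together with a path from $I$ to $\Phi(y)$.  Constant paths
embed $R(Y)$ in $X(Y)$.  The next result is \cite[Thm.\ 2]{btw}, in the
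form explained in \S\S2--3 of that paper.

\begin{stmt}{Theorem (Bott-Tolman-Weitsman)}\label{btw}%
For a compact quasi-Hamiltonian $G$-space $Y$, the restriction
$H^*_G(X(Y)) \to H^*_G(R(Y))$ is onto.
\end{stmt}

For the last, see \cite{frank} and \cite[\S5]{k}.

\begin{stmt}{Theorem (Frankel)}\label{frankel}%
Every component of the moment map of a Hamiltonian torus action on a
compact symplectic manifold is a perfect Bott-Morse function.
\end{stmt}

\section{Surfaces with Grassmannian handles}
\label{grass}

Call $Y$ {\em admissible} if it is an ordered product of conjugacy
classes, copies of $G^2$, and Grassmannians $\Gr_v$.  Each factor has its
map to $G$, and $\Phi: Y \to G$ is the product of these maps.  Permuting
the factors cyclically leaves $R(Y)$ unchanged.  We shall also need the
factor $D = \Un(n)^2$, mapped to $G$ by the commutator.

\begin{stmt}{Lemma}\label{series}%
If $Y$ is admissible, or is the product of an admissible space with $D$,
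then $P_t^G(X(Y)) = P_t(BG)\, P_t(\Omega G)\, P_t(Y)$.
\end{stmt}

\pf An equivariant map $Y \to \Un(n)$ defines an automorphism of the
standard rank $n$ bundle on the Borel construction of $Y$, and so a class
in $K^1$.  This class is additive under products of maps.  For the
identity map of $\Un(n)$, its Chern character has components $b_k \in
H_G^{2k-1}(\Un(n))$.  These vanish on $\{I\}$.  For $1 \leq k \leq n$ they
restrict to generators of $H^*(\Un(n))$, and for $2 \leq k \leq n$ to
generators of $H^*(G)$.  The other factors have only even cohomology.
Hence $H^*_G(Y) \to H^*(Y)$ is onto, and $P^G_t(Y) = P_t(BG) P_t(Y)$.

By additivity, $b_k$ pulls back to zero under a commutator.  The maps from
conjugacy classes and Grassmannians are products of exponentials of
equivariant maps, so they are equivariantly homotopic to $I$ in $\Un(n)$.
Therefore $\Phi^* b_k = 0$.  In the fibration $X(Y) \to Y$, after passing
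to Borel constructions, the polynomial generators of $H^*(\Omega G)$
transgress to these classes (compare the proof of \cite[Thm.\ 3]{btw}).
So they extend to the total space, and the Leray-Hirsch theorem applies.
\fp

\begin{stmt}{Proposition}\label{onto}%
Let $Y$ be admissible, and let $f$ be a real linear combination, possibly
zero, of the functions $\mu$ on its Grassmannian factors.  Then
$H^*_G(X(Y)) \to H^*_G(R(Y)_s)$ is onto for every $s$.  In particular,
$H^*_G(X(Y))$ surjects onto $H^*_G(R(Y))$, and $f$ is equivariantly perfect
on $R(Y)$.
\end{stmt}

The theorems of \S\ref{bkg} do not apply as they stand.  Two eigenvalues
of $\Pi_{11}$ may differ by $1$, and there may be reducibles.  We deal
with the first problem by shrinking the Grassmannians slightly.  For the
second we add a framing, a device familiar from quiver moduli \cite{er}.

\medskip

\pf Let $x \in H^d_G(R(Y)_s)$, and extend it to an invariant neighborhood
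$U$ of $R(Y)_s$ in $Y$.  Let $G$ act on complex $m \times n$ matrices by
$w \mapsto w\gamma^{-1}$, and choose $m$ so large that the Stiefel
manifold $S = \{ u \mid u^*u = I \}$ is $(d+1)$-connected.  Let $\Pj$ be the
projective space of all such matrices, and put
$$\psi[w] = \frac{w^*w}{\tr w^*w} - \frac{I}{n}.$$
For $0 < \tau \leq 1$ define $\Phi_\tau: Y \to G$ by using, on each factor
$\Gr_v$, the map $\omega^v e(\tau\Pi^0_{11})\, e(\tau\Pi^0_{22})$, where the
superscript denotes the traceless part.  Thus $\Phi_1 = \Phi$.  For $0 <
\epsilon < 1$, let $R'_\tau \subset X'_\tau$ be the fiber and homotopy fiber
over $I$ of
$$\Pj \times Y \longrightarrow G, \qquad
([w],y) \longmapsto e(\epsilon\psi[w])\, \Phi_\tau(y).$$

For suitable multiples of the standard symplectic forms, $2\pi i \epsilon
\psi$ is a moment map for $G$ on $\Pj$, and $2\pi i\tau(\Pi^0_{11},
\Pi^0_{22})$ is one for $G \times G$ on $\Gr_v$.  If $\tau < 1$, then
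$\exp$ is nonsingular on their images, so $\Pj \times Y$ is
quasi-Hamiltonian by (\ref{amm}).  Take $\epsilon$ small, and then
$1-\tau$ positive and much smaller.  By compactness, the part of $R'_\tau$
where $f \leq s$ projects into $U$.

We claim that every stabilizer on $R'_\tau$ is the center.  Otherwise some
point is fixed by an element $\gamma$ having an eigenspace $W$ of dimension
$r$, with $0<r<n$.  All the matrices $A_i$, $B_i$, $C_j$, $\Pi_{ab}$ and
$w^*w$ preserve $W$.  Since $\gamma$ fixes $[w]$, the matrix $w$ vanishes on
every eigenspace but one, so $\psi[w]$ has trace $\delta - r/n$ on $W$, with
$\delta \in \{0,1\}$.  The point of each factor $\Gr_{v_i}$ restricts to a
projection on $W \oplus W$, say of rank $k_i$.  Taking determinants on $W$ in
the equation of $R'_\tau$ gives
$$\prod_j \det (C_j|_W) \cdot \exp 2\pi i \Bigl( \epsilon(\delta - r/n) +
(1-\tau) \sum_i (rv_i/n - k_i) \Bigr) = 1.$$
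The first product has only finitely many possible values.  The exponential
is as close to $1$ as we like, but differs from $1$ because $\delta \neq r/n$.
This contradiction proves the claim.

So $R'_\tau/G$ is a compact symplectic manifold.  On each Grassmannian, the
circle that multiplies $\Pi_{21}$ by a phase has a nonzero multiple of $\mu$
as moment map.  It fixes $\Pi_{11}$ and $\Pi_{22}$, so its generator
annihilates the 2-forms added in (\ref{amm}).  Hence $f$ is a component of a
moment map on $R'_\tau/G$.  By (\ref{frankel}) and (\ref{btw}), the pullback
of $x$ to $\{ f \leq s \} \subset R'_\tau$ extends to $X'_\tau$.  The spaces
$X'_\theta$, for $\theta \in [\tau,1]$, together form a fibration over $\Pj
\times Y \times [\tau,1]$, so this class extends further to a class $x'$ on
their union.

It remains to return to $Y$.  For $y \in R(Y)$ and $\theta \in [\tau,1]$,
let $\eta$ be the small traceless Hermitian matrix with $e(\epsilon\eta)
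\Phi_\theta(y) = I$.  As $1-\tau$ is much smaller than $\epsilon$, the matrix
$I/n + \eta$ is positive.  So there is a homotopy of equivariant maps
$$\iota_\theta: S \times R(Y) \longrightarrow R'_\theta, \qquad
(u,y) \longmapsto \bigl( [u\,(I/n+\eta)^{1/2}],\, y \bigr).$$
On $S \times R(Y)_s$, the class $\iota_\tau^* x'$ is the pullback of $x$, and
hence so is $\iota_1^* x'$.  But $\eta = 0$ when $\theta = 1$, so $\iota_1$
extends to a map $S \times X(Y) \to X'_1$.  Since multiplying by $S$ does not
change $H^d_G$, the class $x$ extends to $X(Y)$.  \fp

\section{The perverse sheaves of a pinched handle}
\label{sheaf}

This section concerns the single factor $D = \Un(n)^2$.  For $A \in \Un(n)$,
let $\sigma(A) = \tr H$, where $H$ is the Hermitian matrix with $e(H) = A$ and
$0 \leq H < I$.  Equivalently, $\sigma(A)$ is the least trace of any $H \geq 0$
with $e(H) = A$.  This function is lower semicontinuous.  Its sublevel sets are
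an analogue, with a real parameter, of Miller's filtration of $\Un(n)$ by the
rank of $A-I$ \cite{miller}.

\head{Two stratified spaces}
Let $p: D \to \bar D$ be the quotient map identifying $(A,B)$ with $(A,B')$
whenever $B = B'$ on $\im(A-I)$.  The space $\bar D$ is compact Hausdorff, being
the image of $(A,B) \mapsto (A, B(A-I))$.  The commutator descends to $\bar D$,
since $BA^{-1}B^{-1}$ does.

Let $Z_k \subset \bar D$ be the locus where $\dim\ker(A-I) = k$.  The fiber of
$p$ over it is $\Un(k)$.  A point of $Z_k$ consists of a subspace $W \subset
\C^n$ of dimension $n-k$, a Hermitian operator $0<H<I$ on $W$, and an isometric
embedding $W \to \C^n$.  So $Z_k$ is a connected manifold of real dimension
$2(n^2-k^2)$, and it is simply connected for $k \geq 1$.

Next define
$$q: \{ 0 \leq H \leq I \} \times \Un(n) \longrightarrow \bar D \times \R,
\qquad q(H,B) = \bigl( p(e(H),B),\, \tr H \bigr).$$
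Let $\hat D$ be its image, with projections $\nu: \hat D \to \bar D$ and $\rho:
\hat D \to \R$.  The preimage of $Z_k$ in $\hat D$ consists of $k+1$ copies
$Z_{k,l}$ of $Z_k$, where $0 \leq l \leq k$ and $\rho = \sigma + l$ on $Z_{k,l}$.
Here $l$ is the multiplicity of $1$ as an eigenvalue of $H$.

These decompositions are topological stratifications.  Indeed, near a point of
$Z_k$ the eigenvalues of $A$ close to $1$ determine a $k$-plane, on which $A =
e(h)$ with $h$ small.  Trivialize this family of planes, and also its image under
$B$.  Then $\bar D$ is locally the product of $Z_k$ with the cone of pairs
$(h,bh)$, where $h$ is a $k \times k$ Hermitian matrix and $b \in \Un(k)$,
stratified by the rank of $h$.  For $\hat D$ near $Z_{k,l}$, one takes the subcone
where $h$ has at most $l$ negative and at most $k-l$ positive eigenvalues,
stratified by their numbers.

\head{The maps from the Grassmannians}
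If $\Pi \in \Gr_v$ and $H = \Pi_{11}$, then $0 \leq H \leq I$, and $\Pi^2 = \Pi$
gives
$$\Pi_{21}^*\Pi_{21} = H - H^2, \qquad \Pi_{22}\Pi_{21} = \Pi_{21}(I-H), \qquad
\Pi_{21}\Pi_{21}^* = \Pi_{22} - \Pi_{22}^2.$$
By the first equation $\Pi_{21} = B(H-H^2)^{1/2}$ for a unitary $B$, which is
determined exactly on $\im(H-H^2) = \im(e(H)-I)$.  So $\pi_v(\Pi) = q(H,B)$
defines an equivariant map $\pi_v: \Gr_v \to \hat D$, continuous because its graph
is closed.  By the other two equations, $\Pi_{22}$ equals $B(I-H)B^{-1}$ on $\im
\Pi_{21}$ and is a projection on the orthogonal complement.  Hence $e(\Pi_{22}) = B
e(H)^{-1} B^{-1}$.  Thus $\pi_v$ pulls back the commutator to $\Phi$, and $\rho$ to
$\mu$.

To recover $V \in \Gr_v$ from its image in $Z_{k,l}$, one must choose the
$1$-eigenspaces of $\Pi_{11}$ and $\Pi_{22}$, namely
$$K_1 = V \cap (\C^n \oplus 0), \qquad K_2 = V \cap (0 \oplus \C^n).$$
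These are arbitrary subspaces of the $k$-dimensional spaces $\ker \Pi_{21}$ and
$\ker\Pi_{21}^*$, of dimensions $l$ and $l'$, where
\begin{equation}\label{ll}
l + l' - k = v - n.
\end{equation}
So over $Z_{k,l}$ the map $\pi_v$ is a bundle with fiber $F = \Gr(l,\C^k) \times
\Gr(l',\C^k)$, empty unless $0 \leq l' \leq k$.

\head{Three kinds of sheaves}
Recall from \cite{bbd} that a complex constructible for one of these
stratifications is {\em perverse} if, along each stratum of real dimension $2c$,
both it and its Verdier dual have cohomology only in degrees $\leq -c$.  Perverse
sheaves form an abelian category in which every object has finite length.  The
simple objects are the intersection complexes of irreducible local systems on
strata.  We write $\IC(Z)$ when the local system is trivial.  As $G$ is connected,
the equivariant perverse sheaves form a full subcategory closed under subquotients.
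So the decompositions below hold in the equivariant derived category \cite{bl}.

Let $d_v = n^2 - (v-n)^2$ be the complex dimension of $\Gr_v$, and let $\Q_{H<I}$
be the extension by zero of the constant sheaf on the open subset $\{H<I\}$ of the
domain of $q$.  With all direct images derived, put
$$\E_v = \pi_{v*}\Q[d_v], \qquad \Theta = q_* \Q_{H<I}[n^2], \qquad
\Psi = p_*\Q[n^2],$$
and let $\E = \bigoplus_{v=0}^{2n} \E_v$.

\begin{stmt}{Lemma}\label{semisimple}%
There are isomorphisms $\E \cong \bigoplus_{k,l} \IC(Z_{k,l})$ and $\nu_*\E \cong
\bigoplus_k \IC(Z_k)^{\oplus(k+1)}$.
\end{stmt}

\pf The complex $\E_v$ is self-dual.  Let $c = n^2-k^2$.  By (\ref{ll}), the top
degree of a nonzero stalk of $\E_v$ on $Z_{k,l}$ is
$$2l(k-l) + 2l'(k-l') - d_v = -c - (l-l')^2.$$
So $\E_v$ is perverse.  To split it we use the intersection form criterion of de
Cataldo and Migliorini \cite{dcm}, whose argument is topological and runs as
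follows.

Adjoin the strata one at a time in order of decreasing dimension, and let $i$ be
the inclusion of the current stratum $Z_{k,l}$.  The largest subobject and the
largest quotient of $\E_v$ supported there are given by the local systems
$\mathcal H^{-c}(i^!\E_v)$ and $\mathcal H^{-c}(i^*\E_v)$.  Suppose the natural map
between them is an isomorphism.  Then this subobject splits off.  Its complement has
no subobject or quotient supported on $Z_{k,l}$, so it is the intermediate extension
from the earlier strata.

Both local systems vanish unless $l = l'$, so suppose $l = l'$.  In $\Gr_v$, the
locus $\dim K_1 = l$ is a complex submanifold with normal space $\Hom(K_1, \ker
\Pi_{22})$, and similarly for $K_2$.  The two loci are transverse, since $K_1 \cap
K_2 = 0$, and their intersection is $\pi_v^{-1}(Z_{k,l})$.  Its normal bundle
therefore restricts on $F = \Gr(l,\C^k)^2$ to
$$\Hom(K_1, K_2^\perp) \oplus \Hom(K_2, K_1^\perp),$$
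with complements taken in $\C^k$.  By base change and the Thom isomorphism, both
local systems are trivial of rank one, and the map between them is multiplication
$H^0(F) \to H^{\rm top}(F)$ by the Euler class of this bundle.  Each summand has a
section, given by orthogonal projection, which vanishes transversely along the
diagonal.  So the Euler number is the self-intersection of the diagonal, which is
$\binom{k}{l} \neq 0$.

Hence $\E_v$ is the sum of the $\IC(Z_{k,l})$ with $2l-k = v-n$.  Each pair $(k,l)$
occurs for exactly one $v$, which gives the first isomorphism.  The map $\nu$ is
proper with finite fibers, and takes each stratum homeomorphically to a stratum.  So
$\nu_*\IC(Z_{k,l})$ satisfies the support conditions characterizing $\IC(Z_k)$, which
gives the second.  \fp

\begin{stmt}{Proposition}\label{factors}%
The complexes $\Theta$ and $\Psi$ are perverse.  The direct sum of the composition
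factors of $\Theta$ is $\E$, and that of $\Psi$ is $\nu_*\E$.
\end{stmt}

\pf The complex $\Psi$ is self-dual.  Its stalk on $Z_k$ is $H^*(\Un(k))[n^2]$,
whose top degree is $k^2-n^2$.  So it is perverse.  The complex $\Theta$ has this
same stalk on $Z_{k,0}$, and vanishes on the other strata.  Now $\{0 \leq H \leq I\}$
is locally the product of a vector space and two cones of semidefinite matrices, one
for the eigenvalue $0$ and one for the eigenvalue $1$.  Duality exchanges the constant
sheaves on such a cone and on its interior, up to the shift by the dimension.  So the
dual of $\Theta$ is $q_*\Q_{H>0}[n^2]$.  This has stalk $H^*(\Un(k))[n^2]$ on $Z_{k,k}$
and vanishes elsewhere.  Hence $\Theta$ is perverse too.

Both complexes are constant on the open stratum, and the other strata are simply
connected.  So all their composition factors have the form $\IC(Z)$.  The stalkwise
Euler characteristics of the $\IC(Z)$ form a triangular, hence linearly independent,
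system of functions.  It is therefore enough to compare Euler characteristics of
stalks.  For $k=0$, all four complexes give $(-1)^{n^2}$.  For $k \geq 1$, the
complexes $\Theta$ and $\Psi$ give zero because $\chi(\Un(k)) = 0$.  On $Z_{k,l}$, by
(\ref{ll}), $\E$ gives
$$\pm \binom{k}{l} \sum_{l'=0}^k (-1)^{l'} \binom{k}{l'} = 0,$$
and so $\nu_*\E$ gives zero on $Z_k$.  \fp

\section{Proof of the main theorem}
\label{proof}

Fix an admissible space $Y$ and a continuous invariant function $\phi$ on it.  In this
section put
$$R^v = R(Y \times \Gr_v), \qquad R^+ = R(Y \times D), \qquad R = R(Y \times G^2).$$
These carry the functions $\phi + \mu$, $\phi + \sigma(A)$ and $\phi + \ell(A)$
respectively, where $\mu$ and $(A,B)$ refer to the last factor.  Subscripts denote
sublevel sets of these functions.  We first count the cohomology of $R^+$.  Then we pass
perfection from the $R^v$ to $R^+$, and from $R^+$ to $R$.

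\begin{stmt}{Lemma}\label{count}%
$P_t^G(R^+) = \sum_v t^{(v-n)^2} P_t^G(R^v)$, and these series have finite coefficients.
\end{stmt}

\pf For an equivariant complex $\mathcal F$ on $\bar D$, let $\mathsf X(\mathcal F)$ and
$\mathsf R(\mathcal F)$ be the equivariant cohomology of its pullbacks to $X(Y \times \bar
D)$ and $R(Y \times \bar D)$.  Restriction is a natural transformation $\mathsf X \to
\mathsf R$.  By proper base change,
$$\mathsf X(\Psi) = H_G^{*+n^2}(X(Y \times D)), \qquad
\mathsf X(\nu_*\E_v) = H_G^{*+d_v}(X(Y \times \Gr_v)),$$
and likewise for $\mathsf R$.

The Gaussian binomial theorem says that
$$\sum_v t^{v(v-1)} z^v P_t(\Gr_v) = \prod_{j=0}^{2n-1} (1+t^{2j}z).$$
Setting $z = t^{1-2n}$ and multiplying by $t^{n^2}$ gives
$$\sum_v t^{(v-n)^2} P_t(\Gr_v) = \prod_{j=1}^n (1+t^{2j-1})^2 = P_t(D).$$
So by Lemma \ref{series}, $\mathsf X(\Psi)$ and $\mathsf X(\nu_*\E)$ have the same finite
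dimension in each degree.

Choose a composition series $0 = \Psi_0 \subset \Psi_1 \subset \cdots$ of $\Psi$, with
quotients $\mathcal S_j = \Psi_j/\Psi_{j-1}$.  By Proposition \ref{factors}, $\bigoplus
\mathcal S_j \cong \nu_*\E$.  The equality of dimensions thus forces all the connecting maps
for $\mathsf X$ to vanish.  So the top arrow is onto in the square
$$\begin{array}{ccc}
\mathsf X(\Psi_j) & \longrightarrow & \mathsf X(\mathcal S_j) \\
\big\downarrow & & \big\downarrow \\
\mathsf R(\Psi_j) & \longrightarrow & \mathsf R(\mathcal S_j).
\end{array}$$
The right arrow is onto by Proposition \ref{onto}, since $\mathcal S_j$ is a direct summand
of $\nu_*\E$.  Hence the bottom arrow is onto, and the connecting maps for $\mathsf R$ vanish
as well.  Therefore $\mathsf R(\Psi)$ and $\mathsf R(\nu_*\E)$ have the same finite dimension
in each degree, as asserted.  \fp

\begin{stmt}{Lemma}\label{unitary}%
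If $\phi+\mu$ is equivariantly perfect on every $R^v$, then $\phi + \sigma$ is equivariantly
perfect on $R^+$, and $P_t^G(R^+_s) = \sum_v t^{(v-n)^2} P_t^G(R^v_s)$.
\end{stmt}

\pf Let $T_c \subset R(Y \times \hat D)$ be the compact set where $\phi + \rho \leq c$.  By
proper base change, $H_G^*(T_c,T_{c-1};\E_v) = H_G^{*+d_v}(R^v_c,R^v_{c-1})$.  Similarly,
$H_G^{*-n^2}(T_c,T_{c-1};\Theta)$ is the equivariant cohomology with compact supports of
$$\{ (y,H,B) \mid 0 \leq H < I, \ \ \Phi(y)[e(H),B] = I, \ \ c-1 < \phi(y) + \tr H \leq c \}.$$

Setting $A = e(H)$ maps this space continuously and bijectively to $R^+_c \setminus R^+_{c-1}$.
The inverse is also continuous.  For suppose that a sequence converges to $(y,A,B)$ within $R^+_c
\setminus R^+_{c-1}$, and let $H$ be a limit point of the corresponding logarithms.  Then $e(H) =
A$ and $0 \leq H \leq I$, and
$$\tr H \leq c - \phi(y) < \sigma(A) + 1.$$
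So $1$ is not an eigenvalue of $H$, and $H$ is the required logarithm of $A$.  It follows that
$H_G^*(T_c,T_{c-1};\Theta) = H_G^{*+n^2}(R^+_c,R^+_{c-1})$.

The long exact sequences of a composition series of $\Theta$ now give, by Proposition
\ref{factors},
$$P_t^G(R^+_c,R^+_{c-1}) \leq \sum_v t^{(v-n)^2} P_t^G(R^v_c,R^v_{c-1}).$$
Sum over $c \in s + \Z$; only finitely many terms are nonzero.  By the hypothesis and Lemma
\ref{count}, the right sides add up to $P_t^G(R^+)$.  By the Morse inequality, the left sides add
up to at least this.  So equality holds throughout, and both assertions follow.  \fp

To pass from $\sigma$ to $\ell$ we need two elementary lemmas.

\begin{stmt}{Lemma}\label{angles}%
Let $A \in G$.

{\rm (a)} For $r \in \R$, we have $\ell(A) \leq r$ if and only if $\sigma(e^{2\pi i r/n}A) \leq r$.

{\rm (b)} If $\Lambda$ is an orthogonal projection of rank one and $t \geq 0$, then
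$\ell\bigl(A\, e(t\Lambda - tI/n)\bigr) \leq \ell(A) + t$.

{\rm (c)} $\ell(\omega A^{-1}) = n-1-\ell(A)$.
\end{stmt}

\pf (a) Determinants show that $\sigma(e^{2\pi ir/n}A) \equiv r$ modulo $\Z$.  So the second
condition says that the eigenvalues of $A$ can be written $e^{2\pi i\beta_j}$ with $\sum \beta_j = 0$
and all $\beta_j \geq -r/n$.  If $\ell(A) \leq r$, take $\beta_j = \alpha_j$.  Conversely, given such
$\beta_j$, replace any pair with $\beta_i > \beta_j + 1$ by $\beta_i - 1$ and $\beta_j + 1$.  This
preserves the conditions and lowers $\sum \beta_j^2$.  After finitely many steps we reach the
$\alpha_j$ in some order, so $\alpha_n \geq -r/n$.

(b) For $A' \in \Un(n)$, the eigenvalues $e^{2\pi i\theta_j(t)}$ of $A'e(t\Lambda)$ and orthonormal
eigenvectors $x_j(t)$ may be chosen analytically in $t$.  The derivatives $\theta_j' = \langle \Lambda
x_j, x_j \rangle$ are nonnegative and have sum $1$.  Hence $\sigma(A'e(t\Lambda)) \leq \sigma(A') + t$.
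Take $A' = e^{2\pi i\ell(A)/n}A$ and apply (a).

(c) The numbers $\alpha_j$ for $\omega A^{-1}$ are $\frac1n - \alpha_{n-1}, \dots, \frac1n - \alpha_1,
\frac1n - \alpha_n - 1$.  \fp

\begin{stmt}{Lemma}\label{lines}%
Let $N$ be a compact $G$-space with an equivariant map $B: N \to \Un(n)$.  Let $\tilde N$ be the space of
points $x \in N$ together with an ordered orthogonal decomposition of $\C^n$ into eigenlines of $B(x)$.
Then $H^*_G(N) \to H^*_G(\tilde N)$ is injective.
\end{stmt}

\pf The symmetric group $S_n$ acts on $\tilde N$.  Each fiber of $\tilde N/S_n \to N$ is the quotient of a
product of unitary groups by the normalizer of a maximal torus, so it is rationally acyclic.  By the
Vietoris-Begle theorem, $H^*_G(N) = H^*_G(\tilde N/S_n) = H^*_G(\tilde N)^{S_n}$.  \fp

\begin{stmt}{Lemma}\label{special}%
If $\phi+\sigma$ is equivariantly perfect on $R^+$, then $\phi+\ell$ is equivariantly perfect on $R$, and
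$P^G_t(R^+_s) = (1+t)\bigl(P_t^G(R_s) + t\,P_t^G(R_{s-1})\bigr)$.
\end{stmt}

\pf Let $L \subset R^+$ be the locus $\det A = 1$, and let $L_s = \{ \phi + \ell \leq s \} \subset L$.
Multiplying $B$ by scalars shows that $L_s = (R_s \times \Un(1))/(\Z/n)$, where a generator acts on $R_s$ by
$B \mapsto \omega^{-1}B$.  Apply Lemma \ref{lines} to the eigenlines of $A$, and let $\Lambda$ project onto
the first of them.  The homotopy $B \mapsto B\,e(t\Lambda - tI/n)$, for $0 \leq t \leq 1$, preserves $[A,B]$
and ends at $\omega^{-1}B$.  So $\Z/n$ acts trivially on $H^*_G(R_s)$.  Consequently
\begin{equation}\label{circle}
H^*_G(L_s) = H^*_G(R_s) \otimes H^*(\Un(1)),
\end{equation}
and this restricts onto $H^*_G(R_s)$.

Next let $i: L_{s-1} \to L_s$ be the inclusion, and let $j$ be the map $A \mapsto \omega^{-1}A$.  Apply Lemma
\ref{lines} to the eigenlines of $B$ on $L_{s-1}$.  The homotopy $A \mapsto A\,e(t\Lambda - tI/n)$ preserves
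$[A,B]$, and stays in $L_s$ by Lemma \ref{angles}(b).  So $j$ maps $L_{s-1}$ to $L_s$, and $i^* = j^*$.

For $x \in L$ and $r \in \R$, let $\kappa(x,r) \in R^+$ be obtained by multiplying $A$ by $e^{2\pi i(r-\phi)/n}$.
Put
$$J = \{ (x,r) \mid s-1 \leq r \leq s, \ x \in L_r \}.$$
By Lemma \ref{angles}(a), $\kappa$ maps $J$ into $R^+_s$.  It is onto: at a point of $R^+_s$, take the $r \in
(s-1,s]$ congruent to $\phi+\sigma$ modulo $\Z$, note that $\phi + \sigma \leq r$, and use the same lemma.  Since
$\det A$ and $\phi$ determine $r$ modulo $\Z$, the only identifications are $\kappa(x,s-1) = \kappa(jx,s)$.  These
all take place in
$$J' = (L_{s-1} \times [s-1,s]) \cup (L_s \times \{s\}).$$
Increasing $r$ deforms both $J$ and $J'$ onto $L_s \times \{s\}$.  Hence $H^*_G(R^+_s,\kappa(J')) = H_G^*(J,J') = 0$.
But $\kappa(J')$ is $L_s$ with a cylinder on $L_{s-1}$ attached along $i$ and $j$.  So there is a long exact sequence
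$$\cdots \longrightarrow H^*_G(R^+_s) \longrightarrow H^*_G(L_s) \xrightarrow{\,i^*-j^*\,} H_G^*(L_{s-1})
\longrightarrow H_G^{*+1}(R^+_s) \longrightarrow \cdots.$$
As $i^* = j^*$, this and (\ref{circle}) give the formula.  Moreover, each of the maps
$$H^*_G(R^+) \longrightarrow H^*_G(R^+_s) \longrightarrow H^*_G(L_s) \longrightarrow H^*_G(R_s)$$
is onto.  Their composite factors through $H^*_G(R)$, because $\kappa(\,\cdot\,,s)$ is defined on all of $R$.  \fp

\head{The induction on handles}
We can now prove Theorem \ref{main}.  The substitution
$$(A,B) \longmapsto \bigl( \omega\,(AB)A^{-1}(AB)^{-1},\ (AB)B^{-1}(AB)^{-1} \bigr)$$
is, apart from the factor $\omega$, the half-twist used in \cite{t}.  It is an equivariant homeomorphism of $G^2$
preserving the commutator.  By Lemma \ref{angles}(c) it changes $\ell(A)$ to $n-1-\ell(A)$.  So we may suppose that
all $c_i \geq 0$.

For any set of indices $i$ with $c_i > 0$, replace the $i$th handle by some $\Gr_{v_i}$, and the term $c_i\,\ell(A_i)$
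of $f$ by $c_i\,\mu_i$, where $\mu_i$ is $\mu$ on that factor.  We claim that every function so obtained is equivariantly
perfect, and argue by descending induction on the number of handles replaced.  If all those with $c_i > 0$ are replaced,
this is Proposition \ref{onto}.  Otherwise choose a remaining handle with $c_i>0$.  Move it to the last place by a cyclic
permutation, and divide the function by $c_i$, so that it has the form $\phi + \ell(A)$.  By induction $\phi+\mu$ is
equivariantly perfect on every $R^v$, so Lemmas \ref{unitary} and \ref{special} prove the claim.  The case in which no
handle is replaced is the main theorem.

Finally, take $\phi = 0$.  The hypothesis of Lemma \ref{unitary} holds by Proposition \ref{onto}, and the formulas in Lemmas
\ref{unitary} and \ref{special} give Corollary \ref{cor}.  \fp

\section{Some final remarks}
\label{final}

In rank 2, the function $\ell$ can be made smooth by taking $\cos\pi\ell$, and the result is a Bott-Morse function on $M$
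when there are no reducibles \cite{t}.  This part of Thaddeus's theorem has no analogue in higher rank.

\begin{stmt}{Proposition}
Suppose that $n \geq 3$, $g \geq 2$, and there are no reducibles.  If $h$ is a smooth class function on $\SU(n)$ such that
$h(A_g)$ is a perfect Bott-Morse function on $M$, then $h$ is constant.
\end{stmt}

\pf The compact symplectic manifold $M$ is connected, by Lemma \ref{series} and Proposition \ref{onto} in degree $0$.  The map
$A_g: R \to G$ is onto, because every element of $G$ is a commutator, so the relation can be solved for $(A_1,B_1)$.  It is a
submersion wherever $A_g$ is central.  Indeed, the matrices other than $A_g$ and $B_g$ then satisfy the relation in genus $g-1$.
They are irreducible, since otherwise setting $B_g = I$ would give a reducible point of $R$.  So by (\ref{amm}) they can be varied
to compensate for any variation of $(A_g,B_g)$.

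The adjoint representation is irreducible.  Hence each central element is a critical point of $h$, and the Hessian there is a
multiple of the Killing form.  If one of these multiples is zero, then $h(A_g)$ has a critical point with zero Hessian.  The
critical submanifold through it is open and closed in $M$, so $h$ is constant.  Otherwise each of the $n \geq 3$ central elements
is a nondegenerate local extremum.  Then $h(A_g)$ has two critical components of local minima, or two of local maxima.  As $M$ has
Betti number $1$ in the bottom and top degrees, this contradicts perfection.  \fp

The main theorem also supplies generators for the cohomology of sublevel sets.  For $Y = G^{2g} \times \prod_j \Gamma_j$, the ring
$H^*_G(X(Y))$ plays the role of the cohomology of the classifying space of the gauge group in Atiyah and Bott \cite{ab}.  Combining
the theorem with Proposition \ref{onto} extends their surjectivity as follows.

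\begin{stmt}{Corollary}
For $f = \sum_i c_i\,\ell(A_i)$ and every $s$, the restriction $H^*_G(X(Y)) \to H^*_G(R_s)$ is onto.
\end{stmt}

Two questions are left open.  We have not proved perfection over fields of positive characteristic, where the Euler numbers
$\binom kl$ in Lemma \ref{semisimple} may vanish.  Nor does the argument address simple groups other than $\SU(n)$, since it depends on
the extra circle in $\Un(n)$ and on the Grassmannians.

\end{document}
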